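\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\eps{\epsilon}

\title{Truthfulness and Efficiency for Two Bidders:\\ The Optimal Approximation Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much social welfare must be given up when two strategic bidders share a collection of divisible items and no money may change hands? For additive, normalized valuations and an arbitrary number of items, Cole, Gkatzelis and Goel gave a truthful $0.622$ approximation, and later work raised this to $0.67776$. We determine the best possible factor.

\begin{itemize}
\item
We give a simple truthful and envy-free mechanism with approximation factor $2(\sqrt2-1)\approx 0.828$, and we prove that no truthful mechanism does better, even if it may randomize and discard resources. More precisely, when the optimal welfare is $1+T$ our mechanism obtains $1+T^2$, and this guarantee is optimal at every value of $T$.
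\item
The same mechanism gives each bidder at least $5/8$ of her proportionally fair utility, and no truthful mechanism can guarantee more than $12-8\sqrt2\approx0.686$. The previous bounds for two bidders were $1/2$ and $3/4$.
\end{itemize}
\end{abstract}

\section{Introduction}

How efficiently can two parties divide a set of resources if each will misreport her preferences whenever that helps her, and neither can be charged? Guo and Conitzer~\cite{GC10} posed this question for divisible items and additive valuations. Each bidder's values are scaled to sum to $1$, and a truthful mechanism is judged by the fraction of the optimal social welfare (SW) that it guarantees. Splitting every item evenly guarantees $0.5$.

For two items, Guo and Conitzer achieved $0.828$, but the guarantee of their mechanisms falls to $0.5$ as the number of items grows. Han et al.~\cite{HanSTZ11} showed that this happens to every swap-dictatorial mechanism. Cole, Gkatzelis and Goel~\cite{CGG12} were the first to pass $0.5$ for any number of items. They reached $0.622$ with the help of their Partial Allocation (PA) mechanism, which computes the proportionally fair (PF) allocation and then discards part of it. They subsequently obtained $2/3$~\cite{CGG13a}, and Cheung~\cite{Cheung16} obtained $0.67776$ by averaging several PA mechanisms. To our knowledge this was the best factor known. On the negative side, Cheung used a linear program for two items to rule out factors above $0.8644$.

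We close this gap. The optimal factor is $2(\sqrt2-1)$, and it can be attained without discarding anything.

\paragraph{Our results.}
Section~\ref{sec:SW} concerns the SW objective. Write the optimal welfare of an instance as $1+T$, where $T\in[0,1]$. Subsection~\ref{sec:QE} presents the \emph{Quadratic Exchange} mechanism, which is truthful, takes linear time, and gives each bidder a value of exactly $(1+T^2)/2$. Its approximation factor is therefore $2(\sqrt2-1)$ for any number of items (Theorem~\ref{thm:lower}). Subsection~\ref{sec:upper} shows that, with enough items, no truthful mechanism can guarantee welfare above $1+T^2$ at any value of $T$ (Theorem~\ref{thm:upper}). That proof makes no continuity or structural assumption about the mechanism. Subsection~\ref{sec:more} extends the mechanism to more bidders, with no claim of optimality.

Section~\ref{sec:PF} applies the same tools to the PF objective for two bidders. We place the optimal factor between $5/8$ and $12-8\sqrt2$ (Theorem~\ref{thm:PF}). Its exact value remains open.

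\paragraph{Related Work.}
The closest work is that of Cole et al.~\cite{CGG12,CGG13a} and Cheung~\cite{Cheung16}. Cheung also gave a $5/6$ approximation for two items. Since $5/6>2(\sqrt2-1)$, our negative result cannot be obtained from two-item instances. The two-item bounds of $0.841$~\cite{GC10} and $5/6+10^{-9}$~\cite{Cheung16} apply only to mechanisms that allocate everything. For the PF objective with $n$ bidders, Cole et al.~\cite{CGG13b} showed that the PA mechanism guarantees $1/e$ in general and $1/2$ for two bidders, and that no truthful mechanism exceeds $(n+1)/(2n)$.

Freeman et al.~\cite{FWVP} related the allocation of divisible items to wagering. They showed that, under technical conditions, the truthful two-bidder mechanisms that waste nothing are the competitive scoring rules, and they derived welfare bounds from this characterization. Our mechanism wastes nothing, but with three or more items it is discontinuous and is not such a rule. Halpern et al.~\cite{HPZ26} found the optimal two-bidder factor in a different model, with indivisible items and values drawn i.i.d.

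We use several known ideas. The link between truthfulness and convex utility functions goes back to Rochet~\cite{Rochet87}, and our truthfulness calculation is the one behind the quadratic scoring rule~\cite{Brier50}. Treating forgone resources as a VCG-like payment comes from~\cite{CGG13b}. In our mechanism that payment is a slice of every item, and it is handed over rather than destroyed. The reduction to symmetric mechanisms is from~\cite{GC10}, and the set of scales in our hard instances is a standard F{\o}lner set~\cite{Folner55}.

\section{Preliminaries}\label{sec:prelim}

There is a set $M$ of $m$ divisible items and, except in Subsection~\ref{sec:more}, two bidders $A$ and $B$. Their valuations $a,b\in\mathbb R_{\ge0}^M$ each sum to $1$, and we write $a(S)=\sum_{j\in S}a_j$. An allocation $x$ consists of vectors $x_A,x_B\in[0,1]^M$ with $x_{Aj}+x_{Bj}\le1$ for all $j$. The bidders value it at $v_A(x)=a\cdot x_A$ and $v_B(x)=b\cdot x_B$.

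A mechanism maps each pair of normalized bids to an allocation. It is \emph{truthful} if, whatever the other bidder reports, no bidder can gain by misreporting. A randomized mechanism that is truthful in expectation can be replaced by its expected allocation, so our negative results cover such mechanisms too.

An allocation $x_{PF}$ is \emph{proportionally fair} if every allocation $x$ satisfies
\begin{equation}\label{eq:PF}
\frac{v_A(x)}{v_A(x_{PF})}+\frac{v_B(x)}{v_B(x_{PF})}\le 2 .
\end{equation}
Such an allocation exists, and the values it gives the bidders are unique~\cite{EG59}. As in~\cite{CGG12}, there are two objectives.
\begin{itemize}
\item For the \emph{SW objective}, a mechanism has approximation factor $\rho$ if its output $x$ always satisfies $SW(x)\ge\rho\, SW(x^*)$. Here $SW(x)=v_A(x)+v_B(x)$, and $x^*$ maximizes $SW$.
\item For the \emph{PF objective}, it has approximation factor $\rho$ if its output always satisfies $v_i(x)\ge\rho\, v_i(x_{PF})$ for both bidders $i$.
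\end{itemize}

The \emph{disagreement} of an instance is the total variation distance between the valuations:
\[
T(a,b)=\sum_j\max(a_j-b_j,0)=\max_{S\subseteq M}\big(a(S)-b(S)\big)=T(b,a).
\]
Writing $T$ for $T(a,b)$, we have $SW(x^*)=\sum_j\max(a_j,b_j)=1+T$ and $\sum_j\min(a_j,b_j)=1-T$.

\section{Social Welfare Approximation}\label{sec:SW}

\subsection{The Quadratic Exchange Mechanism}\label{sec:QE}

The idea is to allocate a $T$ fraction of every item efficiently and to use the rest as currency. By normalization, an equal slice of all the items is worth the same to every possible bidder, so it can play the role of money. Given bids $a$ and $b$, the Quadratic Exchange (QE) mechanism proceeds as follows.

\begin{enumerate}
\item Let $S_A=\{j:a_j>b_j\}$, $S_B=M\setminus S_A$, and $T=T(a,b)$.
\item Give Bidder $A$ a fraction $T$ of each item in $S_A$, and Bidder $B$ a fraction $T$ of each item in $S_B$.
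\item In addition, give Bidder $A$ a fraction $c_A$ and Bidder $B$ a fraction $c_B$ of \emph{every} item, where
\[
c_A=\frac{1-T^2}{2}-T\,b(S_A),\qquad c_B=\frac{1-T^2}{2}-T\,a(S_B).
\]
\end{enumerate}

For example, if $a=(1,0)$ and $b=(\frac12,\frac12)$, then $x_A=(\frac58,\frac18)$ and $x_B=(\frac38,\frac78)$. The welfare is $5/4$, whereas the PA mechanism obtains $1$.

\begin{lemma}\label{lem:feasible}
The QE mechanism outputs a feasible allocation, and it allocates every item in full.
\end{lemma}
\begin{proof}
We have $b(S_A)+a(S_B)=\sum_j\min(a_j,b_j)=1-T$. Hence $c_A+c_B=1-T^2-T(1-T)=1-T$, so the fractions of each item add up to $1$. Moreover, each of $c_A$ and $c_B$ is at least $\frac{1-T^2}{2}-T(1-T)=\frac{(1-T)^2}{2}\ge0$.
\end{proof}

\begin{lemma}\label{lem:truthful}
The QE mechanism is truthful, and it gives each bidder a value of exactly $(1+T^2)/2$.
\end{lemma}
\begin{proof}
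Fix Bidder $B$'s bid $b$, let $a$ be Bidder $A$'s true valuation, and let $T=T(a,b)$. Suppose that $A$ submits some bid, which leads to the set $\hat S_A$ and the number $\hat T\ge0$ in Step 1. Her true value for the outcome is
\[
\frac{1-\hat T^2}{2}+\hat T\big(a(\hat S_A)-b(\hat S_A)\big)
~\le~\frac{1-\hat T^2}{2}+\hat T\,T
~=~\frac{1+T^2}{2}-\frac{(T-\hat T)^2}{2}.
\]
If she bids $a$, the inequality is an equality and $\hat T=T$. The argument for Bidder $B$ is identical, since $b(S_B)-a(S_B)=T$ under truthful bids.
\end{proof}

\begin{theorem}\label{thm:lower}
For two bidders and any number of items, the QE mechanism is truthful and envy-free, and its output $x$ satisfies
\[
\frac{SW(x)}{SW(x^*)}=\frac{1+T^2}{1+T}\ge 2(\sqrt2-1)\approx0.828 .
\]
\end{theorem}
\begin{proof}
Everything is allocated and each bidder receives at least $1/2$, so neither envies the other. The inequality follows from the identity $1+T^2-2(\sqrt2-1)(1+T)=(T-\sqrt2+1)^2$.
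\end{proof}

\subsection{A Matching Upper Bound}\label{sec:upper}

We will build a chain of instances whose disagreement rises from any given value to nearly $1$. Bidder $B$ has the same valuation throughout, so Bidder $A$ can move along the chain by lying. Each instance also looks the same from both sides, so the two bidders must receive the same value. We show that $A$'s surplus over $1/2$ then has to grow at least as fast as the square of the disagreement. At the end of the chain this surplus is at most $1/2$, which bounds it at the start.

\paragraph{Symmetric mechanisms.}
For a permutation $\sigma$ of the items, let $(a\circ\sigma)_j=a_{\sigma(j)}$. A mechanism is \emph{symmetric} if, for all $a$, $b$ and $\sigma$,
\[
x_B(a,b)=x_A(b,a)\qquad\text{and}\qquad x_A(a\circ\sigma,b\circ\sigma)=x_A(a,b)\circ\sigma .
\]
A \emph{relabeling} of an instance permutes its items and possibly swaps the bidders. The following lemma is essentially from~\cite{GC10}, and its proof is in Appendix~\ref{app}.

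\begin{lemma}\label{lem:sym}
For every truthful mechanism there is a symmetric truthful mechanism whose welfare on each instance is the average welfare of the original over the relabelings of that instance. Any approximation factor for the PF objective is preserved.
\end{lemma}

\paragraph{The hard instances.}
For $R>1$ and $t\in[0,1]$, define
\[
H_R(t)=\frac{Rt}{1-t+Rt},\qquad \tau_R=\frac{\sqrt R-1}{\sqrt R+1}.
\]
The function $H_R$ is increasing and concave, with slope at most $R$. It multiplies the odds $t/(1-t)$ by $R$. Consequently $H_g\circ H_R=H_{gR}$, and $t\mapsto1-H_R(t)$ is a decreasing involution of $[0,1]$. The maximum of $H_R(t)-t$ is $\tau_R$, attained at $t=1/(1+\sqrt R)$.

In the instance with parameter $R$, Bidder $A$'s favorite bundle among those worth $t$ to Bidder $B$ will be worth about $H_R(t)$ to her. The next lemma extracts what we need from these instances. Informally, $u_i(h)$ is $A$'s value for the set of items of which she receives more than an $h$ fraction. Part (d) is used only in Section~\ref{sec:PF}.

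\begin{lemma}\label{lem:instances}
Let $1<R_0<\dots<R_J$ be rational, and let $\eta\in(0,1)$. There are instances $I_0,\dots,I_J$ on a common set of items, with $|T(I_i)-\tau_{R_i}|\le2\eta$, that have the following property. Every symmetric truthful mechanism gives the two bidders the same value $U_i$ on $I_i$, and there are step functions $u_i:[0,1]\to[0,1]$ such that:
\begin{enumerate}[(a)]
\item $u_i(h)\,u_i(1-h)\le R_i\,(1-u_i(h))(1-u_i(1-h))$ for every $h$;
\item $\int_0^1u_i(h)\,dh\le U_i\le\int_0^1u_i(h)\,dh+\eta$;
\item $U_{i+1}\ge\int_0^1H_{R_{i+1}/R_i}(u_i(h))\,dh-2\eta$ for $i<J$;
\item if the mechanism has factor $\rho$ for the PF objective, then $U_0\ge\rho H_{R_0}(1/2)-2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $i$ while a single instance is under discussion.

\smallskip\noindent\emph{Classes.}
Choose rationals $0=t_0<\dots<t_K=1$, with gaps at most $\eta/R$, that form a set closed under the involution $t\mapsto1-H_R(t)$. A fine rational grid together with its image will do. The involution sends $t_k$ to $t_{K-k}$. For each \emph{class} $k\in\{1,\dots,K\}$, put
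\[
\beta_k=t_k-t_{k-1},\qquad \alpha_k=H_R(t_k)-H_R(t_{k-1}),\qquad r_k=\alpha_k/\beta_k,\qquad k^*=K+1-k .
\]
These numbers are positive and rational. Also $\alpha_k=\beta_{k^*}$, and hence $r_{k^*}=1/r_k$.

Let $F$ be the piecewise linear function that agrees with $H_R$ at the points $t_k$. Its slopes $r_k$ are decreasing, and $H_R-\eta\le F\le H_R$. Since the slopes decrease, every set $C$ of classes satisfies
\begin{equation}\label{eq:knapsack}
\alpha(C)\le F(\beta(C))\le H_R(\beta(C)).
\end{equation}

\smallskip\noindent\emph{Items.}
Consider the ratios $r_k$ for all $J+1$ parameters together. Let $D$ be the product of the primes that occur in their numerators and denominators, and let $\Lambda$ be the set of positive divisors of $D^L$. Call $d\in\Lambda$ \emph{inner} if $d/r\in\Lambda$ for each of these ratios $r$. Suppose that $D$ has $\nu$ prime factors and that no ratio involves a prime with exponent larger than $\mu$ in absolute value. Then, for $L\ge2\mu$, at least $(L+1-2\mu)^\nu$ of the $(L+1)^\nu$ elements of $\Lambda$ are inner. We take $L$ so large that at most $\eta|\Lambda|$ elements are not inner.

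Let $N$ be an even common denominator of all the $\beta_k$, again for all parameters. For each $d\in\Lambda$, create an ordered \emph{block} $M_d$ of $Nd$ items, and set $w_j=1/(Nd|\Lambda|)$ for $j\in M_d$. Each block has $w$-value $1/|\Lambda|$. The vector $w$ is Bidder $B$'s valuation in every instance.

\smallskip\noindent\emph{Bidder $A$'s valuation.}
Cut each block $M_d$ into consecutive \emph{cells} $M_{d,1},\dots,M_{d,K}$, where $M_{d,k}$ has $Nd\beta_k$ items. Call $M_{d,k}$ \emph{regular} if $d/r_k\in\Lambda$, and in that case call $M_{d/r_k,\,k^*}$ its \emph{mirror}. The mirror has $N(d/r_k)\alpha_k=Nd\beta_k$ items, the same number as $M_{d,k}$. It is itself regular, and its mirror is $M_{d,k}$. So there is an involution $\pi$ of the items that maps every regular cell onto its mirror and fixes all other items.

The instance is $I=(a,w)$, where $a=w\circ\pi$. On a regular cell of class $k$ we have $a_j=r_kw_j$, so that cell is worth $\alpha_k/|\Lambda|$ to $A$ and $\beta_k/|\Lambda|$ to $B$. On the other cells $a_j=w_j$. All cells of inner blocks are regular, so the irregular cells are together worth at most $\eta$. It follows that $T(I)$ is within $\eta$ of
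\[
\sum_k\max(\alpha_k-\beta_k,0)=\max_t\,(F(t)-t),
\]
which in turn is within $\eta$ of $\tau_R$.

\smallskip\noindent\emph{Parts (a) and (b).}
Fix a symmetric truthful mechanism, and let $\xi=x_A(a,w)$. Since $w=a\circ\pi$ and $a=w\circ\pi$, symmetry gives
\[
x_B(a,w)=x_A(w,a)=\xi\circ\pi .
\]
Thus both bidders receive the value $U=a\cdot\xi$, and feasibility says that $\xi_j+\xi_{\pi(j)}\le1$. Swapping two items of a cell changes neither bid, so $\xi$ takes a constant value $\xi(d,k)$ on each cell $M_{d,k}$. Define
\[
z_k=\frac1{|\Lambda|}\sum_{d:\ M_{d,k}\text{ regular}}\xi(d,k),\qquad C_h=\{k:z_k>h\},\qquad u(h)=\alpha(C_h).
\]
Then $\int_0^1u(h)\,dh=\sum_k\alpha_kz_k$, which is exactly the value $A$ obtains from the regular cells. This proves (b).

Mirroring pairs the regular cells of class $k$ with those of class $k^*$, so $z_k+z_{k^*}\le1$. Hence $C_h$ is disjoint from $\{k^*:k\in C_{1-h}\}$. The $\beta$-weight of the latter set is $\alpha(C_{1-h})=u(1-h)$. By~\eqref{eq:knapsack},
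\[
u(h)\le H_R(\beta(C_h))\le H_R(1-u(1-h)),
\]
and clearing the denominator gives (a).

\smallskip\noindent\emph{Part (c).}
Let $a,\xi,z_k,C_h$ refer to $I_i$, and suppose that the true instance is $I_{i+1}$. Let $\sigma$ rearrange each block so that the cells of $I_i$ appear consecutively in order of nonincreasing $z_k$, with the same order of classes in every block. Because $w\circ\sigma=w$, Bidder $A$ obtains $\xi\circ\sigma$ by bidding $a\circ\sigma$.

Identify each block with $[0,1]$ by laying out its items, in order, as intervals of equal length. The class $k(s)$ that this bid places at position $s$ is the same in every block. The set $\{s:z_{k(s)}>h\}$ is an initial interval of length $\beta(C_h)$. In every inner block, $A$'s true value has density $\phi(s)/|\Lambda|$, where $\phi$ is the slope of $F_{i+1}$. Note that $\int_0^1\phi=1$. Counting only the inner blocks, truthfulness gives
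\begin{align*}
U_{i+1}&\ge\int_0^1\phi(s)\cdot\frac1{|\Lambda|}\sum_{d\text{ inner}}\xi(d,k(s))\,ds
~\ge~\int_0^1\phi(s)\,z_{k(s)}\,ds-\eta\\
&=\int_0^1F_{i+1}(\beta(C_h))\,dh-\eta
~\ge~\int_0^1H_{R_{i+1}}(\beta(C_h))\,dh-2\eta .
\end{align*}
Now $H_{R_{i+1}}=H_{R_{i+1}/R_i}\circ H_{R_i}$, and $H_{R_i}(\beta(C_h))\ge u_i(h)$ by~\eqref{eq:knapsack}. This proves (c).

\smallskip\noindent\emph{Part (d).}
Let $E$ consist of the first half of every block, and let $\hat a$ equal $2w$ on $E$ and $0$ elsewhere. In the instance $(\hat a,w)$, giving $E$ to $A$ and the rest to $B$ yields the values $1$ and $1/2$. This allocation satisfies~\eqref{eq:PF} because $\hat a\le2w$. So the mechanism must give $A$ a value of at least $\rho$ in that instance.

By symmetry she receives the same fraction $e_d$ of every item of $E\cap M_d$, so the average of $e_d$ over $\Lambda$ is at least $\rho$. In $I_0$, the first half of an inner block is worth $F_0(1/2)/|\Lambda|$ to her. She may bid $\hat a$ in $I_0$, and therefore $U_0\ge(\rho-\eta)F_0(1/2)\ge\rho H_{R_0}(1/2)-2\eta$.
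\end{proof}

\paragraph{Growth along the chain.}
Let $\gamma(R)=2\sqrt R/(R-1)$. The next lemma turns the feasibility condition (a) into a lower bound on what the lie in (c) is worth.

\begin{lemma}\label{lem:growth}
Let $R,g>1$, and let $u:[0,1]\to[0,1]$ be a step function satisfying condition (a) of Lemma~\ref{lem:instances} with parameter $R$. Then
\[
\int_0^1H_g(u(h))\,dh-\frac12~\ge~\Big(1+\big(1-\tfrac1g\big)\gamma(R)\Big)\Big(\int_0^1u(h)\,dh-\frac12\Big).
\]
\end{lemma}
\begin{proof}
Fix $h$. Write $p=u(h)$ and $q=u(1-h)$, and let $P=\sqrt{pq}$ and $Q=\sqrt{(1-p)(1-q)}$. Condition (a) says that $P\le\sqrt R\,Q$. Hence $(P-\sqrt R\,Q)(P+Q/\sqrt R)\le0$, which is to say that $P^2-Q^2\le\frac{R-1}{\sqrt R}PQ$. Since $P^2-Q^2=p+q-1$, the inequality of arithmetic and geometric means gives
\[
\gamma(R)\,(p+q-1)~\le~2PQ~\le~p(1-p)+q(1-q).
\]
Integrating over $h$ and dividing by $2$ yields $\int u(1-u)\ge\gamma(R)\big(\int u-\frac12\big)$. It remains to observe that
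\[
H_g(u)-u=\frac{(g-1)\,u(1-u)}{1+(g-1)u}\ge\big(1-\tfrac1g\big)u(1-u).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:chain}
For every rational $R>1$ and every $\eps\in(0,1)$, there is an instance $I$ with $|T(I)-\tau_R|\le\eps$ on which every symmetric truthful mechanism gives each bidder a value
\[
U\le\frac{1+\tau_R^2}{2}+\eps .
\]
If the mechanism has factor $\rho$ for the PF objective, then also $U\ge\rho H_R(1/2)-\eps$.
\end{lemma}
\begin{proof}
For a rational $g>1$ and an integer $J\ge1$, let
\[
R_i=Rg^i,\qquad \lambda_i=1+\big(1-\tfrac1g\big)\gamma(R_i),\qquad \Pi=\lambda_0\lambda_1\cdots\lambda_{J-1}.
\]
We first choose $g$ and $J$. Fix $\bar R>R$, set $J=\lceil\log(\bar R/R)/\log g\rceil$, and let $g$ decrease to $1$. Uniformly in $i$, we have $\log\lambda_i=\gamma(R_i)\log g+O(\log^2g)$. So $\log\Pi$ is a Riemann sum up to an error of $O(\log g)$, and
\[
\log\Pi~\longrightarrow~\int_R^{\bar R}\gamma(r)\,\frac{dr}{r}~=~2\log\frac{\tau_{\bar R}}{\tau_R},
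\]
because $\frac{d}{dr}\log\tau_r=\frac1{\sqrt r\,(r-1)}$. As $\tau_{\bar R}\to1$ when $\bar R\to\infty$, we can fix $g$ and $J$ so that $1/\Pi\le\tau_R^2+\eps$.

Now apply Lemma~\ref{lem:instances} with $\eta=\eps/(6J+2)$, and let $I=I_0$. Put $y_i=\int_0^1u_i-\frac12$. Parts (b) and (c), together with Lemma~\ref{lem:growth}, give $y_{i+1}\ge\lambda_iy_i-3\eta$. Since $\lambda_i\ge1$, it follows that $y_i\le y_{i+1}/\lambda_i+3\eta$. Iterating, and using $y_J\le\frac12$, we get $y_0\le\frac1{2\Pi}+3J\eta$. By part (b),
\[
U_0\le\frac12+\frac1{2\Pi}+(3J+1)\eta\le\frac{1+\tau_R^2}{2}+\eps .
\]
The other two claims follow from Lemma~\ref{lem:instances}, as $2\eta\le\eps$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $\tau\in[0,1]$ and $\eps>0$ there is an $m_0$ with the following property. Every truthful mechanism for two bidders and $m\ge m_0$ items has an instance on which its output $x$ satisfies
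\[
|SW(x^*)-(1+\tau)|\le\eps\qquad\text{and}\qquad SW(x)\le1+\tau^2+\eps .
\]
\end{theorem}
\begin{proof}
We may assume that $\eps<1$. The numbers $\tau_R$ with $R>1$ rational are dense in $[0,1]$, so choose one with $|\tau_R-\tau|\le\eps/4$. Let $I$ be the instance that Lemma~\ref{lem:chain} provides for $R$ and $\eps/4$, and let $m_0$ be its number of items.

Given a truthful mechanism for $m\ge m_0$ items, restrict it to bids supported on the first $m_0$ items, and symmetrize the result using Lemma~\ref{lem:sym}. The symmetric mechanism has welfare at most $1+\tau_R^2+\eps/2\le1+\tau^2+\eps$ on $I$. So the original mechanism has at most this welfare on some relabeling of $I$. That relabeling has optimal welfare $1+T(I)$, and $|T(I)-\tau|\le\eps/2$.
\end{proof}

Taking $\tau=\sqrt2-1$ and combining with Theorem~\ref{thm:lower} gives our main result.

\begin{corollary}
For two bidders and an unbounded number of items, the best approximation factor for the SW objective that a truthful mechanism can achieve is exactly $2(\sqrt2-1)$.
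\end{corollary}

\subsection{More Bidders}\label{sec:more}

The QE mechanism extends to $n$ bidders, with the square replaced by an $n$-th power. We do not know the optimal factor for any $n\ge3$.

\begin{theorem}\label{thm:more}
For $n\ge2$ bidders and any number of items, there is a truthful mechanism that allocates everything and gives each bidder a value of exactly $\big(1+(n-1)y^n\big)/n$, where $SW(x^*)=1+(n-1)y$. For three bidders its approximation factor exceeds $0.622$. (Proof in Appendix~\ref{app}.)
\end{theorem}

\section{Proportional Fairness Approximation}\label{sec:PF}

The QE mechanism never computes the PF allocation, yet for two bidders its guarantee for the PF objective is better than the $1/2$ of the PA mechanism. Our hard instances also lower the upper bound of $3/4$ from~\cite{CGG13b}.

\begin{theorem}\label{thm:PF}
For two bidders and any number of items, the QE mechanism has approximation factor $5/8$ for the PF objective. With an unbounded number of items, no truthful mechanism has a factor greater than $12-8\sqrt2\approx0.686$.
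\end{theorem}
\begin{proof}
Applying~\eqref{eq:PF} to the allocation that gives $B$ everything shows that $v_B(x_{PF})\ge1/2$. Since $SW(x_{PF})\le1+T$, we get $v_A(x_{PF})\le\min(1,\frac12+T)$, and the same bound holds for $B$. The QE mechanism gives each bidder $(1+T^2)/2$. If $T\ge1/2$, this is at least $5/8$. If $T\le1/2$, then
\[
\frac{1+T^2}{2}-\frac58\Big(\frac12+T\Big)=\frac{(1-2T)(3-4T)}{16}\ge0 .
\]
The example in Subsection~\ref{sec:QE} shows that this analysis is tight.

Now suppose that, for every number of items, some truthful mechanism has factor $\rho$. By Lemma~\ref{lem:sym} we may take these mechanisms to be symmetric. Letting $\eps\to0$ in Lemma~\ref{lem:chain} gives $\rho H_R(1/2)\le(1+\tau_R^2)/2$ for every rational $R>1$. Since
\[
H_R(1/2)=\frac R{1+R}=\frac{(1+\tau_R)^2}{2(1+\tau_R^2)},
\]
we obtain $\rho\le\big((1+\tau_R^2)/(1+\tau_R)\big)^2$. As $\tau_R\to\sqrt2-1$, the right hand side tends to $4(\sqrt2-1)^2=12-8\sqrt2$.
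\end{proof}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
For each of the $2\cdot m!$ relabelings, consider the mechanism that relabels the bids, runs the given mechanism, and undoes the relabeling on the output. Each of these mechanisms is feasible and truthful. Each has the same PF guarantee as the original, because relabeling does not change a bidder's PF value. Values are linear in the allocation, so the average of these mechanisms keeps all three properties and has the stated welfare. The average is symmetric because the relabelings form a group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Given bids $v_1,\dots,v_n$, assign each item to a highest bidder, and let $S_i$ be the set assigned to Bidder $i$. Let $Z=\sum_iv_i(S_i)\in[1,n]$ and $y=(Z-1)/(n-1)$. Define
\[
f(Z)=\frac{1+(n-1)y^n}{n}.
\]
This function is convex on $[1,n]$, with $f'(Z)=y^{n-1}\ge0$. Bidder $i$ receives a fraction $f(Z)-f'(Z)\,v_i(S_i)$ of every item, and an additional fraction $f'(Z)$ of each item in $S_i$.

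The inequality of arithmetic and geometric means gives $f(Z)\ge y^{n-1}=f'(Z)$, so these fractions are nonnegative. For each item they add up to $nf(Z)-f'(Z)(Z-1)=1$.

Suppose that Bidder $i$ has true valuation $v_i$ and bids $\hat v_i$, which leads to $\hat S_i$ and $\hat Z$. Let $Z$ be the value that a truthful bid would produce. By the optimality of $Z$, we have $Z\ge\hat Z-\hat v_i(\hat S_i)+v_i(\hat S_i)$. Her value for the outcome is therefore
\[
f(\hat Z)+f'(\hat Z)\big(v_i(\hat S_i)-\hat v_i(\hat S_i)\big)~\le~f(\hat Z)+f'(\hat Z)(Z-\hat Z)~\le~f(Z),
\]
with equality when $\hat v_i=v_i$.

For $n=3$ the welfare ratio is $(1+2y^3)/(1+2y)$. The function $1+2y^3-0.622(1+2y)$ is minimized over $[0,1]$ at $y_0=\sqrt{0.622/3}<0.4554$. There it equals $0.378-\frac43\cdot0.622\,y_0>0$.
\end{proof}

\end{document}
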